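# Exponentially convergent simulations of extreme-mass-ratio inspirals: Error bounds for a time-domain Teukolsky solver with generic orbits and any spin weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multi-domain time-domain solvers treat the point-particle source of the Teukolsky equation by expanding in spherical harmonics and imposing jumps at the particle's radius. On Kerr the harmonics couple and must be truncated, and the evidence for exponential convergence has been numerical. We prove it. We construct a discontinuous Galerkin (DG) scheme for any integer spin weight, any $|a|\le M$, and any bound geodesic, including eccentric and inclined ones. The scheme needs no boundary conditions and is stable uniformly in all resolution parameters. After a short filter in time, it gives every multipole $\ell\le n$ and its first derivatives with error at most $e^{\gamma T-n}$ over a run of length $T$. This holds at null infinity, at the horizon, and on both sides of the particle. It requires $\ell_{\max}=O(n)$ and polynomial degree $O(nT)$. For eccentric orbits, convergence in $\ell_{\max}$ cannot in general be faster than exponential.

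## I. Introduction

In black hole perturbation theory, an extreme-mass-ratio inspiral is modeled by the Teukolsky equation [1] with a source supported on a worldline. Waveforms require the solution at null infinity. Mode-sum self-force calculations [2] require its multipoles at the particle, where the field is singular.

Building on the modified numerical flux of Ref. [3], Vishal, Field, Rink, Gottlieb and Khanna [4] developed a DG solver for the $s=0$ equation with circular equatorial orbits. They observed spectral accuracy. Their proof of symmetric hyperbolicity is conditional when spin and hyperboloidal layers are combined, and their inner boundary condition is approximate. Superconvergence of that scheme was studied in Ref. [5]. On Schwarzschild, Bishoyi et al. [6] extended it to $s=\pm2$ and eccentric orbits, and Vaswani et al. [7] developed a comoving hyperboloidal method. On Kerr, Gomes Da Silva [8] reports coupled-mode evolutions for $s=0,-2$ and generic bound orbits.

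To our knowledge, none of these works bounds the error of the coupled Kerr problem. Barack and Giudice [9] noted that the cutoff in $\ell$ must be controlled. Standard spectral theory does not do this. The harmonic coefficients of a point source do not decay, the coupling sits in the principal part of the equation, and the quantities of interest are evaluated on the singular sphere.

In this paper we give a complete error analysis of the spatial discretization. The main step is to write the truncation residual as a high power of symmetry operators acting on an exponentially small source. Those operators are then moved onto the measured multipole, where they are harmless.

Several tools are borrowed. The coordinates are those of Ref. [10]. Commutation with Carter's operator was used for decay estimates by Andersson and Blue [11]. Progressing waves, plane-wave decompositions and Ehrenpreis cutoffs are classical [12,13]. Recovering pointwise accuracy from a weak estimate by filtering goes back to Refs. [14,15].

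Section II derives the evolution system and proves its hyperbolicity. Section III gives the scheme, and Sec. IV states and proves the error bounds. Two appendices treat bound geodesics and regularity. We report no numerical experiments.

## II. Evolution equations

### A. The coupled 1+1D system on hyperboloidal slices

Set $M=1$, and let $|a|\le1$ and $s\in\mathbb Z$. Write $\Delta=r^2-2r+a^2$ and $\Sigma=r^2+a^2\cos^2\theta$. Let $\Psi$ solve the master equation, Eq. (1) of Ref. [4], with right-hand side $-4\pi\Sigma T_{\rm src}$. Following Ref. [10], define

$$\tau=t+r_*-2r-4\ln r,\quad \sigma=\frac1r,\quad \varphi=\phi+\int\frac{a\,dr}{\Delta},\quad \psi=r\Delta^s\Psi .$$

Null infinity is $\sigma=0$ and the horizon is $\sigma=\sigma_+\le1$. Put

$$\alpha=2+4\sigma,\quad\beta=8-4a^2\sigma,\quad F=\sigma^2\Delta,\quad b=\tfrac12(\alpha F-\beta\sigma^2),\quad c=\sigma^2F .$$

Substitution gives $\mathcal T\psi=S:=4\pi r\Sigma\Delta^sT_{\rm src}$, where

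$$\begin{aligned}\mathcal T={}&\alpha\beta\,\partial_\tau^2-2b\,\partial_\tau\partial_\sigma-c\,\partial_\sigma^2+2a(\alpha-1)\partial_\tau\partial_\varphi+2a\sigma^2\partial_\sigma\partial_\varphi\\&+b_1\partial_\tau+b_2\partial_\sigma+2a\sigma\partial_\varphi+b_0+Q,\\ Q={}&K-a^2\sin^2\theta\,\partial_\tau^2+2ias\cos\theta\,\partial_\tau .\end{aligned}\tag{1}$$

Here $K\,{}_sY_{\ell m}=(\ell^2+\ell+1)\,{}_sY_{\ell m}$, and

$$\begin{aligned}b_1&=-4s+(16+8s-2a^2)\sigma-12a^2\sigma^2,\\ b_2&=-2\sigma[1+s-(3+s)\sigma+2a^2\sigma^2],\\ b_0&=2(1+s)\sigma-2a^2\sigma^2-s^2-s-1.\end{aligned}$$

The principal part is $D_-D_+-(a\sin\theta\,\partial_\tau+\partial_\varphi/\sin\theta)^2-\partial_\theta^2$, with

$$D_-=\alpha\partial_\tau+\sigma^2\partial_\sigma,\qquad D_+=\beta\partial_\tau-F\partial_\sigma+2a\partial_\varphi .$$

Let $P_L$ project onto $\ell\le L$. The coupled 1+1D system is $\mathcal T_L\psi^L=P_LS$, where $\mathcal T_L=P_L\mathcal TP_L$. The value $L=\infty$ denotes the full equation, and all solutions are retarded.

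We use two structural facts. First, $\cos\theta$ and $\sin^2\theta$ change $\ell$ by at most two. Second, $\partial_\tau$ and $Q_L=P_LQP_L$ commute with $\mathcal T_L$, because $\mathcal T-Q$ has no $\theta$ dependence.

### B. Source term for a generic orbit

We make two assumptions about the worldline.

- **(O1)** It is uniformly timelike and stays in a compact subset of $r_+<r<\infty$. Its position extends to a bounded analytic function of $\tau$ on a strip about the real axis.
- **(O2)** $\sup|dr_*/dt|<1$.

Appendix A shows that every bound geodesic satisfies both.

Let $y=\sigma-\sigma_p(\tau)$. The principal symbol of $\mathcal T$ at $dy$ is

$$G=-(\sigma^2-\alpha\dot\sigma_p)(F+\beta\dot\sigma_p)-a^2\dot\sigma_p^2\sin^2\theta .\tag{2}$$

At $y=0$ the two factors are $\sigma^2\,d(t+r_*)/d\tau$ and $F\,d(t-r_*)/d\tau$. By (O2), $G\le-G_0<0$ on a fixed slab $|y|\le y_0$.

Parallel transport on the sphere gives a rotation, bounded and analytic on a strip, that carries the north pole to the particle. Let $x=(y,x_2,x_3)$, where $x_2,x_3$ are Cartesian coordinates near the pole of the rotated sphere. In the corotating spin frame we take

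$$S=\chi(\tau)\sum_I c_I(\tau)\,\partial_x^I\delta^3(x).\tag{3}$$

The sum is finite, the $c_I$ are bounded and analytic on a strip, and $\chi$ is a smooth ramp that vanishes for $\tau\le0$. The scalar, electromagnetic and gravitational point sources all have this form.

### C. Reduction to first-order form

Fix $m$, and let a prime denote $\partial_\sigma$. Define

$$X=\frac{D_-+D_+}{\alpha+\beta}=\partial_\tau+w\partial_\sigma+i\mu,\qquad w=\frac{\sigma^2-F}{\alpha+\beta},\quad\mu=\frac{2am}{\alpha+\beta}.$$

We evolve $U=(\psi,\Phi,\Pi)$, with $\Phi=\psi'$ and $\Pi=X\psi$, and we write $W=(\psi,\Phi)$. Introduce the combinations

$$\begin{gathered}u_\tau=\Pi-w\Phi-i\mu\psi,\qquad u_-=\alpha u_\tau+\sigma^2\Phi,\qquad u_+=\beta u_\tau-F\Phi+2iam\psi,\\ u_0=au_\tau\sin\theta+\frac{i(m+s\cos\theta)}{\sin\theta}\psi,\qquad H=|u_0|^2+|\partial_\theta\psi|^2+|\psi|^2 .\end{gathered}$$

Let $(\cdot,\cdot)$ be the inner product on the sphere. Expanding in powers of $\Pi$ gives

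$$g:=\int({\rm Re}\,\bar u_-u_+-H)\,d\Omega=(\Pi,E\Pi)-2{\rm Re}(\Pi,\nu_1\Phi+\nu_2\psi)-(W,\Gamma W),\tag{4}$$

where

$$E=\alpha\beta-a^2\sin^2\theta,\qquad\nu_1=Ew+b,\qquad\nu_2=i[E\mu-am(\alpha-1)+as\cos\theta].$$

Equation (4) at $\Pi=0$ defines the Hermitian $2\times2$ block operator $\Gamma$. Its blocks are banded in $\ell$, because

$$\int\Big(|\partial_\theta\psi|^2+\frac{(m+s\cos\theta)^2}{\sin^2\theta}|\psi|^2+|\psi|^2\Big)d\Omega=(\psi,(K-s^2)\psi).\tag{5}$$

Away from the particle, the first-order system is

$$\begin{aligned}\Gamma\big[XW-(\Pi,\Pi')^T+(0,\,w'\Phi+i\mu'\psi)^T\big]&=0,\\ EX\Pi-2\nu_1\Pi'-2\nu_2\Pi+(\Gamma W)_1-(\Gamma W)_2'+ZU&=0 .\end{aligned}\tag{6}$$

The first line expresses the definitions of $\Phi$ and $\Pi$. The term $ZU$ is defined by requiring the second line to equal $\mathcal T\psi$. Since $g$ reproduces the principal symbol, $ZU$ is a combination of $\psi,m\psi,\Phi,\Pi$ with bounded coefficients.

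For finite $L$, every angular operator is compressed by $P_L$. We abbreviate (6) as

$$\mathcal LU:=A^0\partial_\tau U+A^1U'+BU=0 .$$

### D. System hyperbolicity

Let $|U|^2=(\psi,K\psi)+(\Phi,\Phi)+(\Pi,\Pi)$.

**Proposition 1.** *The matrices $A^0,A^1$ are Hermitian. Uniformly in $L\le\infty$, $m$ and $\sigma\in[0,\sigma_+]$,*

$$C^{-1}|U|^2\le(U,A^0U)\le C|U|^2,\qquad|(U,(B+B^\dagger-\partial_\sigma A^1)U)|\le C|U|^2 .$$

*Moreover, $A^1\le0$ at null infinity and $A^1\ge0$ at the horizon.*

*Proof.* Compression restricts quadratic forms, so it suffices to take $L=\infty$. We have $A^0={\rm diag}(\Gamma,E)$ with $E\ge7$.

At $\Pi=0$ we have $u_-=-u_+$, so $(W,\Gamma W)=\int(|u_+|^2+H)\,d\Omega$. The definitions give

$$\begin{aligned}2(1+a^2\sigma^2\cos^2\theta)u_\tau&=Fu_-+\sigma^2u_+-2a\sigma^2(u_0\sin\theta-is\psi\cos\theta),\\(\sigma^2+F)\Phi&=u_--u_++(\beta-\alpha)u_\tau+2iam\psi .\end{aligned}$$

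Thus $|u_+|^2+H$ controls $u_\tau$, then $(m+s\cos\theta)\psi/\sin\theta$, and then $\Phi$. With (5), this proves the lower bound on $A^0$. The upper bound follows from $m^2\le K$.

In $B$, the terms $i\mu A^0$ and $-2\nu_2$ are anti-Hermitian. So is the pair formed by $-\Gamma(\Pi,0)^T$ and $(\Gamma W)_1$. The remaining terms, and $\partial_\sigma A^1$, are bounded as forms by $C|U|^2$.

Finally, Eqs. (4) and (6) give

$$\begin{aligned}(U,A^1U)&=w(U,A^0U)-2{\rm Re}(\Pi,(\Gamma W)_2)-2(\Pi,\nu_1\Pi)\\&={\rm Re}(\Pi,\sigma^2u_+-Fu_-)-wg\\&=\frac1{\alpha+\beta}\int\big[\sigma^2(|u_+|^2+H)-F(|u_-|^2+H)\big]d\Omega .\end{aligned}$$

The last step uses $\Pi=(u_-+u_+)/(\alpha+\beta)$. The boundary signs follow because $\sigma=0$ at null infinity and $F=0$ at the horizon. ∎

## III. The discontinuous Galerkin scheme

### A. Jumps at the particle

Let $\Theta_k(y)=y_+^k/k!$ for $k\ge0$, and $\Theta_k=\delta^{(-k-1)}$ for $k<0$. For any amplitude $f$,

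$$\mathcal T(f\Theta_k)=Gf\,\Theta_{k-2}+(\mathcal T_1f)\Theta_{k-1}+(\mathcal Tf)\Theta_k ,$$

which defines a first-order operator $\mathcal T_1$. Write the source (3) as a finite sum $\sum_{k<0}S_k\Theta_k$. Starting from the most singular term, solve

$$G_Lf_{k+2}=P_L(S_k-\mathcal T_1f_{k+1}-\mathcal Tf_k),\qquad G_L=P_LGP_L .\tag{7}$$

The matrix $G_L$ is negative definite by (2), so (7) is solvable for every $L$.

The singular part of $\psi^L$ is $\sum f_k\Theta_k$. Terms with $k<0$ are supported on $y=0$ and are not evolved. The jump $\mathcal J=[U^L]$ is

$$\mathcal J=\big(f_0,\;f_0'+f_1,\;Xf_0+(w-\dot\sigma_p)f_1\big)\big|_{y=0}.$$

### B. Discretization and stability

Divide $[0,\sigma_p]$ and $[\sigma_p,\sigma_+]$ at fixed fractions of their lengths, so that the nodes $\sigma_j(\tau)$ move with the particle. At each interior node set

$$\mathcal A=A^1-\dot\sigma_jA^0,\qquad\mathcal A^\pm=\tfrac12(\mathcal A\pm\lambda A^0),\qquad\lambda>0 .$$

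This is a Lax–Friedrichs splitting. The numerical solution $U_N$ has degree $N$ on each subdomain and vanishes at $\tau=0$. For every test function $\Xi$ of the same form, it satisfies

$$\sum_{\rm subdomains}\int(\Xi,\mathcal LU_N)\,d\sigma+\sum_{\rm interior\ nodes}\big(\mathcal A^+\Xi^++\mathcal A^-\Xi^-,\,[U_N]-\mathcal J\big)=0 .\tag{8}$$

Superscripts on $\Xi$ denote right and left limits, and $\mathcal J=0$ except at the particle. Nothing is imposed at the two ends.

To obtain stability, set $\mathcal J=0$, replace $\mathcal LU_N$ by $\mathcal LU_N-f$, and take $\Xi=U_N$. Integration by parts on the moving subdomains gives

$$\begin{aligned}\frac d{d\tau}\int(U_N,A^0U_N)\,d\sigma&+\lambda\sum([U_N],A^0[U_N])+(U_N,A^1U_N)\Big|_0^{\sigma_+}\\&\le C\int|U_N|^2d\sigma+2{\rm Re}\int(U_N,f)\,d\sigma .\end{aligned}\tag{9}$$

By Proposition 1, the jump and boundary terms are nonnegative. The growth rate is therefore independent of $N$, $L$, $m$ and the mesh. The same inequality holds for smooth solutions of $\mathcal LU=f$.

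## IV. Convergence

### A. Main results

An *output* $\mathcal O(\tau)$ is the $(\ell,m)$ coefficient of $\psi$, $\Phi$ or $\Pi$, evaluated at null infinity, at the horizon, or on either side of $\sigma_p(\tau)$. We write $\mathcal O$, $\mathcal O^L$ and $\mathcal O_N$ for its exact, truncated and numerical values. All three use the same ramp.

For a function of one variable, define

$$\|f\|_n=\max_{k\le8n}n^{-k}\sup|f^{(k)}| .$$

Ramps and cutoffs with $\|f\|_n\le C^n$ are obtained by convolving a step function with a fixed bump and $8n$ box kernels of width proportional to $1/n$. The letter $\zeta$ always denotes such a cutoff, equal to one near the origin.

The constants $C,\gamma,q,n_0$ depend only on $a$, $s$, the orbit, the $c_I$ and the mesh fractions. They may grow from line to line. We take $T\ge1$, and absorb powers of $T$ into $e^{\gamma T}$ and powers of $n$ into $C^n$.

**Theorem 1.** *Assume (O1) and (O2). Let $n\ge n_0$, $\ell\le n$, $L\ge4n$ and $N\ge n$.*

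*(a) For $\tau\le T$ and all $\sigma$, including both sides of the particle,*

$$|U_N-U^L|\le e^{\gamma T}\|\chi\|_n(LN)^q(CL/n)^{8n}(nT/N)^n .$$

*(b) For every real smooth $h$ that vanishes for $\tau\ge T$,*

$$\Big|\int h\,(\mathcal O^L-\mathcal O)\,d\tau\Big|\le e^{\gamma T}\|\chi\|_n\|h\|_nL^q(Cn/L)^n .$$

*(c) For $k\le n$ and $\tau\le T$,*

$$|d^k\mathcal O/d\tau^k|\le e^{\gamma T}\|\chi\|_nC^nn^k .$$

To obtain a pointwise bound, use the filter $\mathcal F(\tau)=\zeta(\tau)\sin(\Lambda\tau)/(\pi\tau)$, with $\zeta$ supported in $(-1,1)$.

**Theorem 2.** *Assume also that $\|\chi\|_n\le C_0^n$. There are constants $\kappa_1,\kappa_2,\kappa_3$, independent of $n$ and $T$, with the following property. If $\Lambda=\kappa_1n$, $L=\kappa_2n$ and $N\ge\kappa_3nT$, then every output with $\ell\le n$ satisfies*

$$\sup_{0\le\tau\le T-1}|\mathcal F*\mathcal O_N-\mathcal O|\le e^{\gamma T-n}.$$

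*For circular equatorial orbits, the filter can be omitted.*

Accuracy $\epsilon$ therefore requires only $L=O(T+\ln\epsilon^{-1})$ and $N=O(TL)$.

The proofs use two lemmas from Appendix B. Lemma 2 shows that the recursion (7) removes a singular source to high order, leaving a remainder $\rho$. Lemma 1 bounds the solution generated by that remainder.

### B. Radial discretization: proof of Theorem 1(a)

The rotation following the particle acts on the $\ell$th multiplet with norm at most $e^{C\ell|{\rm Im}\,\tau|}$. Cauchy's estimate therefore bounds the $j$th time derivative of the source coefficients, without the ramp, by $CL^q[C(L+j)]^j$. In the norm of Appendix B, the amplitudes $\zeta(y)P_LS_k$ are bounded by

$$\mathcal M=e^{\gamma T}\|\chi\|_nL^q(CL/n)^{8n}.$$

Apply Lemma 2 with $p=3n$, and then Lemma 1. On each side of the particle, the derivatives of $U^L$ of order at most $n+2$, containing at most one $\partial_\tau$, have $L^2$ norm at most $\mathcal M(CnT)^n$.

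On each subdomain, let $IU^L$ agree with $U^L$ at the endpoints and have as its derivative the Legendre projection of $\partial_\sigma U^L$ to degree $N-1$. On $[-1,1]$, that projection approximates a function $u$ with $L^2$ error at most [16]

$$\big[(N-n)!/(N+n)!\big]^{1/2}\|u^{(n)}\|\le(e/N)^n\|u^{(n)}\| .$$

The operator $I$ commutes with the time derivative along the mesh. The coefficients of $\mathcal L$ have norm at most $CL^2$. Hence

$$\|\mathcal L(U^L-IU^L)\|_{L^2}\le CL^2\mathcal M(CnT/N)^n .$$

Since $IU^L$ has the exact jumps, $U_N-IU^L$ solves (8) with $\mathcal J=0$ and this forcing. Inequality (9) bounds it in $L^2$. The polynomial inverse inequality gives the maximum norm at the cost of a factor $CN$. The term $U^L-IU^L$ is bounded pointwise by Sobolev embedding. ∎

### C. A formula for limits at the particle

The sphere $y=0$ is noncharacteristic. By partial hypoellipticity [13, Theorem B.2.9], a distributional solution on $y>0$ that extends across the sphere is smooth in $y\ge0$, with values in tangential distributions. Thus the one-sided limits exist.

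Let $Y={}_sY_{\ell m}$ and $i\in\{0,1\}$. Apply Lemma 2 to the adjoint $\mathcal T^\dagger$, with source $\zeta(y)hY\delta^{(i)}(y)$. This gives functions $z$ and $\rho$, supported in $y\ge0$, such that

$$\mathcal T^\dagger z=hY\delta^{(i)}(y)+\rho .$$

For $u=\psi$ or $\psi^L$, Green's formula reads

$$(-1)^i\int h\,\partial_\sigma^iu_{\ell m}(\tau,\sigma_p^+)\,d\tau=\langle z,\mathcal Tu\rangle_{y>0}-\langle\rho,u\rangle .\tag{10}$$

The pairings use the measure $d\tau\,d\sigma\,d\Omega$. The last one needs no restriction to $y>0$ once $p$ exceeds the order of the distribution $u$, since $\rho$ vanishes to order $p$ at $y=0$.

Replacing $y$ by $-y$ treats the other side. The output $\Pi$ reduces to the other two, because along the sphere $\Pi=d\psi/d\tau+(w-\dot\sigma_p)\Phi+i\mu\psi$.

### D. Mode truncation: proof of Theorem 1(b)

The error $e=\psi-\psi^L$ satisfies

$$\mathcal Te=R:=(1-P_L)(S-\mathcal T\psi^L),$$

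and $R$ contains only modes with $\ell>L$.

Consider expressions $\sum f_k\Theta_k+u$ with a bounded range of $k$ and with the $f_k$ supported in the slab. Define their *size* as the sum of the Sobolev norms of the $f_k$ and $u$, at a sufficiently large fixed order.

Lemmas 1 and 2, used with a fixed value of $n$, show that the retarded inverses of $\mathcal T$ and $\mathcal T_L$ preserve this form. They cost a factor $e^{\gamma T}$ and a fixed number of derivatives. The $S_k$ are angular distributions of finite order. Consequently $K^{-q}R$ has size at most $e^{\gamma T}L^q\|\chi\|_{C^q}$ for some fixed $q$.

The definition of $Q$ gives, for any $v$,

$$v=Q\,[K^{-1}v]+\partial_\tau^2\,[a^2\sin^2\theta\,K^{-1}v]-\partial_\tau\,[2ias\cos\theta\,K^{-1}v].\tag{11}$$

Apply (11) to $R$, then to each bracket, and continue for $j=\lceil n/2\rceil$ rounds. Each round lowers the smallest $\ell$ by at most two, so all modes keep $\ell\ge L/2$. The first $q$ rounds remove the need for the weight $K^{-q}$. Every later round multiplies the size by at most $C/L^2$. We obtain

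$$R=\sum_{\mathcal W}\mathcal WR_{\mathcal W},\qquad{\rm size}(R_{\mathcal W})\le e^{\gamma T}\|\chi\|_nL^q(C/L^2)^j ,$$

where $\mathcal W$ runs over the $3^j$ words of length $j$ in $Q$, $\partial_\tau^2$ and $\partial_\tau$.

Every word commutes with $\mathcal T$. Uniqueness of retarded solutions therefore gives

$$e=\sum_{\mathcal W}\mathcal We_{\mathcal W},\qquad\mathcal Te_{\mathcal W}=R_{\mathcal W},\tag{12}$$

and the sizes of the $e_{\mathcal W}$ obey the same bound.

*At null infinity and the horizon,* the words are tangential. Pair (12), or its $\sigma$ derivative, with $hY$ and integrate by parts. Since $\ell\le n$, we have $\|\mathcal W^\dagger(hY)\|\le\sqrt T\,(Cn)^{2j}\|h\|_n$. Summing over words gives (b).

*At the particle,* use (10) with $u=e$ and $p=2n$. By Lemma 2, derivatives of $\rho$ of order $k\le2n$ have norm at most $\sqrt T\,C^nn^k\|h\|_n$. Hence

$$\langle\rho,e\rangle=\sum_{\mathcal W}\langle\mathcal W^\dagger\rho,e_{\mathcal W}\rangle$$

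satisfies the bound in (b).

For the other term of (10), note that on $y>0$ the residual $R$ has $L^2$ norm at most $e^{\gamma T}L^q\|\chi\|_{C^q}$. It pairs only with the high modes of $z$, and Lemma 2 gives

$$\|(1-P_L)z\|\le L^{-n}\|K^{n/2}z\|\le\sqrt T\,(Cn/L)^n\|h\|_n .$$

This completes the proof. ∎

### E. Regularity in time: proof of Theorem 1(c)

Insert the plane-wave identity [12]

$$\delta^3(x)=-\frac1{8\pi^2}\int_{S^2}\delta''(\omega\cdot x)\,d\omega$$

into (3), and multiply by a cutoff $\zeta(x)$ supported in a thin tube around the worldline.

On the worldline, $d(\omega\cdot x)$ annihilates the timelike tangent and is therefore spacelike. By (O1), it remains uniformly spacelike in the tube. Lemma 2 thus applies with phase $\omega\cdot x$ and $p=3n$. It yields

$$\psi=\int_{S^2}\Big[\sum_kf_{k,\omega}\Theta_k(\omega\cdot x)+u_\omega\Big]d\omega ,\tag{13}$$

where Lemma 1 controls $u_\omega$ uniformly in $\omega$.

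Only $u_\omega$ reaches null infinity and the horizon. There (c) follows from Lemma 1 and Sobolev embedding.

Near the particle, let $V$ be $\partial_\tau$ at fixed $x$. It is the sum of $\partial_\tau$, $\dot\sigma_p\partial_\sigma$ and a rotation with analytic coefficients, so it is defined on the whole slab and is skew-adjoint. It annihilates both $y$ and $\omega\cdot x$.

Thus $V$ never differentiates a factor $\Theta_k$ in (13). For $j\le n+q$, it follows that $V^j\psi(\tau)$ is a spatial distribution of fixed order on the slab, with norm at most $e^{\gamma T}\|\chi\|_nC^nn^j$. Here we use the interior form of Lemma 1.

Now use (10) with $u=\psi$ and a fixed $p$ larger than this order. The term $\langle z,\mathcal T\psi\rangle_{y>0}$ vanishes. The recursion gives $\rho=\sum_{j\le q}h^{(j)}\rho_j$. Each $\rho_j$ is a combination of $\Theta_p(y)$ and $\Theta_{p+1}(y)$, whose amplitudes are derivatives of bounded order of $\zeta(y)Y$ with analytic coefficients. Since $h$ is arbitrary,

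$$\partial_\sigma^i\psi_{\ell m}(\tau,\sigma_p^+)=(-1)^{i+1}\sum_{j\le q}\Big(-\frac d{d\tau}\Big)^j\int(\rho_j,\psi)\,d\sigma .$$

Each time derivative acts as $V$ on one factor. Because $Vy=0$ and $\ell\le n$, the function $V^k\rho_j$ is bounded in $C^{p-1}$ by $C^nn^k$. Leibniz's rule gives (c). ∎

### F. Proof of Theorem 2

Split the error as

$$\mathcal F*\mathcal O_N-\mathcal O=(\mathcal F*\mathcal O-\mathcal O)+\mathcal F*(\mathcal O^L-\mathcal O)+\mathcal F*(\mathcal O_N-\mathcal O^L).$$

At time $\tau_0$, the first term is, up to sign, the integral over frequencies above $\Lambda$ in the Fourier inversion of $\zeta(\tau)\mathcal O(\tau_0-\tau)$ at $\tau=0$. By (c) and $n$ integrations by parts, it is at most $e^{\gamma T}\Lambda(Cn/\Lambda)^n$. Choose $\kappa_1$ to make this at most $e^{\gamma T-n}/4$.

Next, $\|\mathcal F\|_n\le\Lambda(C\kappa_1)^{8n}$. Part (b) makes the second term equally small for a large integer $\kappa_2$. With $\kappa_2$ fixed, part (a) does the same for the third term when $\kappa_3$ is large.

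For a circular equatorial orbit of angular frequency $\Omega_p$, helical symmetry gives

$$\partial_\tau\mathcal O^L[\chi]=\mathcal O^L[\dot\chi]-im\Omega_p\mathcal O^L[\chi].$$

The fixed-order estimate $|\mathcal O^L[\chi]|\le e^{\gamma T}L^q\|\chi\|_{C^q}$ then shows that $\mathcal O^L$ obeys (c) with an extra factor $L^q$. So $\mathcal F*\mathcal O^L-\mathcal O^L$ is also exponentially small, and the filter can be dropped. ∎

The ramp in Theorem 2 depends on $n$. A single ramp also works at a small cost. If $\chi$ has Gevrey order $1+\varepsilon$, then $\|\chi\|_n\le C^nn^{8\varepsilon n}$. The same three choices give error $e^{\gamma T-n}$ with $\Lambda$, $L$ and $N/T$ of order $n^{1+O(\varepsilon)}$.

### G. The rate cannot be superexponential

Take a scalar charge on an eccentric equatorial orbit with $a\ne0$. Consider a closed time interval on which $\chi=1$ and $\dot\sigma_p\ne0$. By (2), at $y=0$,

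$$G=-a^2\dot\sigma_p^2(\xi^2-\cos^2\theta),\qquad\xi>1 .$$

Let $L$ be even, and let $\mathsf P_k$ be the Legendre polynomials. The function

$$u=\frac{1-\mathsf P_{L+2}(\cos\theta)/\mathsf P_{L+2}(\xi)}{\xi^2-\cos^2\theta}$$

is a polynomial of degree $L$ in $\cos\theta$, and it satisfies $P_L[(\xi^2-\cos^2\theta)u]=1$. Since $G_L$ is Hermitian, (7) gives the exact ratio of monopole jumps

$$\frac{[\Phi^L_{00}]}{[\Phi_{00}]}=1-\frac{\mathsf P_{L+2}(0)}{\mathsf P_{L+2}(\xi)} .$$

We have $|\mathsf P_{L+2}(0)|\ge1/(L+2)$ and $\mathsf P_{L+2}(\xi)\le(2\xi)^{L+2}$. The error in $\Phi_{00}$ is therefore at least $C^{-1}e^{-CL}$ on one side of the particle. The error in the jump has a fixed sign, so this bound survives averaging against any nonnegative weight on the interval.

## V. Summary and future work

We have proved exponential convergence of a coupled-mode DG solver for the point-particle Teukolsky equation. The result covers every integer spin weight and every bound Kerr geodesic, and it includes the multipoles at the particle. The formulation is unconditionally symmetric hyperbolic and has no artificial boundary.

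The analysis has limits. It assumes exact spatial integrals and omits time stepping and round-off. It does not bound the physical transient caused by the ramp, or the tail of a regularized mode sum. The constants are not optimized, and the factor $e^{\gamma T}$ comes from a general energy estimate. Removing that factor, and deciding whether generic orbits need the filter, remain to be done.

## Appendix A: Bound geodesics satisfy (O1) and (O2)

By a bound geodesic we mean one with specific energy $0<\mathcal E<1$ that stays in a compact subset of $r>r_+$. Let $L_z$ be its specific angular momentum, and put

$$D=L_z-a\mathcal E\sin^2\theta,\qquad\mathcal P=\mathcal E(r^2+a^2)-aL_z=\mathcal E\Sigma-aD>0 .$$

Carter's constant satisfies $\mathcal K\ge D^2$. With $\mathcal R=\mathcal P^2-\Delta(r^2+\mathcal K)$, the geodesic equations give

$$\Big(\frac{dr_*}{dt}\Big)^2=\frac{\mathcal R}{[\mathcal P+aD\Delta/(r^2+a^2)]^2}.$$

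The denominator minus the numerator is at least $\Delta\mathcal B$, where

$$\mathcal B=r^2+D^2+\frac{2aD\mathcal P}{r^2+a^2}.$$

If $aL_z\ge0$, then $\mathcal P<r^2+a^2$, and $\mathcal B\ge r^2+D^2-2|aD|\ge r^2-a^2>0$.

If $aL_z<0$, consider the infimum of $r$ along the orbit, where $\mathcal R=0$ and $d\mathcal R/dr\ge0$. These conditions imply

$$2\mathcal Er\Delta>(r-1)\mathcal P>(r-1)\mathcal E(r^2+a^2).$$

Hence $r^3-3r^2+a^2(r+1)>0$, which forces $r>1+\sqrt2$. Using $\mathcal P=\mathcal E\Sigma-aD$, we obtain along the whole orbit

$$\mathcal B\ge r^2+\frac{r^2-a^2}{r^2+a^2}D^2-2|D|\ge4+\tfrac35D^2-2|D|>0 .$$

Modulo time translation, the orbit has compact closure in phase space, and the geodesic flow is analytic. The strict inequalities and the strip of analyticity are therefore uniform in $\tau$. ∎

## Appendix B: Regularity estimates

Let $J_1,J_2,J_3$ generate rotations of spin-weighted fields. They commute with $P_L$, and $K=1-\sum J_i^2$. On $[0,T]\times[0,\sigma_+]\times S^2$, define

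$$|f|_d=\max_{j\le d}n^{-j}\|D^jf\|_{L^2},$$

where $D^j$ runs over words of length $j$ in $\partial_\tau,\partial_\sigma,J_i$. The constants below are independent of $L\le\infty$.

### 1. Regular sources

**Lemma 1.** *Let $\mathcal T_Lu=f$, with $u=f=0$ for $\tau\le0$, and let $d\le3n$. For $i+j+2k\le d-1$,*

$$\|\partial_\tau^iK^{j/2}\partial_\sigma^ku\|_{L^2}\le e^{\gamma T}C^nn^{i+j}(nT)^k|f|_d .$$

*On a fixed compact subinterval of $(0,\sigma_+)$, the factor $T^k$ can be omitted.*

*Proof.* By density, take $f$ smooth. The coefficients extend past both ends of the interval, so standard hyperbolic theory makes $u$ smooth up to the boundary. Weight all norms by $e^{-\gamma_1\tau}$, where $\gamma_1=\gamma_0+n/T$ and $\gamma_0$ is a large constant. Removing the weight costs $e^{\gamma_0T+n}$.

*Tangential derivatives.* Put $K_n=K+n^2$. Changing $\ell$ by at most two changes its eigenvalue by a factor $1+O(1/n)$. Hence $\cos\theta$ and $\sin^2\theta$ are uniformly bounded in the norms $\|K_n^{j/2}\cdot\|$ for $j\le3n$.

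Commute the equation with $\partial_\tau^iQ_L^l$ and use (9). For $v=u$ or $\partial_\sigma u$, and $i+2l\le d$, this gives

$$\|\partial_\tau^iQ_L^lv\|\le(Cn)^{i+2l}|f|_d .$$

The definition of $Q$ also gives

$$\|K_n^{j+1}v\|\le\|K_n^jQ_Lv\|+C\|K_n^j\partial_\tau^2v\|+C\|K_n^j\partial_\tau v\|+n^2\|K_n^jv\| .$$

Induction on $j$ yields $\|K_n^j\partial_\tau^iQ_L^lv\|\le(Cn)^{i+2j+2l}|f|_d$ for $i+2j+2l\le d$. Interpolation supplies the half-integer powers. This proves the cases $k=0,1$.

*Radial derivatives.* Let $u_k=\partial_\sigma^ku$. On a given $\sigma$ interval, set

$$m_k=\max_{i+j\le d-1-2k}n^{-i-j}\|\partial_\tau^iK_n^{j/2}u_k\| .$$

Differentiating (1) $k$ times gives

$$(2b\partial_\tau+c\partial_\sigma-2a\sigma^2\partial_\varphi+kc'-b_2)\,u_{k+1}=g_k .\tag{14}$$

The coefficients of (1) are polynomials in $\sigma$. Inspection of their degrees shows that $g_k$ involves only $\partial_\sigma^kf$ and $u_k,u_{k-1},u_{k-2}$, with at most two tangential derivatives. In the norms defining $m_{k+1}$, it is bounded by

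$$\mathcal G_k=C(n^2m_k+n^3m_{k-1}+n^4m_{k-2})+C^nn^k|f|_d .$$

The operator on the left of (14) commutes with $\partial_\tau$ and $K_n$. We treat three intervals.

- On a small interval $[0,\sigma_1]$, we have $b\ge\frac12$ and $c'\ge0$. Pair (14) with $u_{k+1}$ in the weighted norm and take real parts. The boundary terms and the term $kc'$ are nonnegative, and the $\partial_\varphi$ term drops out. Thus $(\gamma_1-C)m_{k+1}\le\mathcal G_k$.
- On a small interval $[\sigma_2,\sigma_+]$, we have $b\le-\frac12$ and $c'\le0$, also when $|a|=1$. Pairing with $-u_{k+1}$ gives the same inequality.
- On an interior interval, $c$ is bounded below. Solving (14) for $u_{k+2}$ gives $m_{k+2}\le C(nm_{k+1}+\mathcal G_k)$.

Since $\gamma_1-C\ge n/T$, induction gives $m_k\le C^n(CnT)^k|f|_d$ on the end intervals. In the interior it gives $m_k\le C^n(Cn)^k|f|_d$. ∎

### 2. Singular sources

**Lemma 2.** *Let $y$ be a real phase with a uniformly bounded analytic extension. Suppose that $S=\sum_{|k|\le k_0}S_k\Theta_k(y)$, with $k_0$ fixed, and that $G\le-G_0$ on a region containing the supports of the $S_k$. If $L<\infty$, take the phase and slab of Sec. II B, and let $S_k=P_LS_k$. Put $|S|=\max_k|S_k|_{7n}$.*

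*For $k_0\le p\le3n$ and $n\ge k_0+3$, the recursion (7) gives*

$$\mathcal T_L\sum_{k\le p+1}f_k\Theta_k=S+\rho,\qquad|f_k|_{3n+2}\le C^nn^k|S|,\qquad|\rho|_p\le C^n|S| .$$

*For $k\ge0$, also $|f_k\Theta_k|_{3n}\le C^n|S|$ on each side of $y=0$. The same statements hold for $\mathcal T^\dagger$.*

*Proof.* Replace the weight $n$ by $C_1n$, which changes the norms by at most $C^n$. An analytic coefficient $A$ satisfies $\sup|D^jA|\le C^{j+1}j!$. For $d\le8n$ and large $C_1$, Leibniz's rule gives

$$|Af|_d\le C\sum_{j\ge0}\Big(\frac{Cd}{C_1n}\Big)^j|f|_d\le2C|f|_d .$$

The terms with $j\ge1$ contribute only $O(1/C_1)$. Differentiate the equation $G_Lf=v$, using $[D,P_L]=0$ and $G_L\le-G_0$. Absorbing these terms gives $|f|_d\le C|v|_d$.

Each unit increase of $k$ in (7) therefore costs one derivative and a factor $Cn$. This proves the bound on $f_k$. The recursion does not enlarge supports within the stated region, and its remainder is

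$$\rho=P_L\big[(\mathcal T_1f_{p+1}+\mathcal Tf_p)\Theta_p+(\mathcal Tf_{p+1})\Theta_{p+1}\big].$$

This function has $p$ square-integrable derivatives across $y=0$. On a fixed complex neighborhood, $|y^k/k!|\le C^k/k!$. Since $\sum_k(Cn)^k/k!=e^{Cn}$, the remaining bounds follow. The adjoint has the same principal symbol, so the argument applies to it unchanged. ∎
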